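\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cir}{\mathbb{T}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hilh}{\mathcal{H}}
\newcommand{\bh}{\mathcal{B}(\hilh)}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\Spsa}{\Sp_{\mathrm{sa}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Fn}{\mathfrak{F}_n}
\newcommand{\Rl}{\mathcal{R}^{\mathrm{Lin}}_n}
\newcommand{\Rm}{\mathcal{R}^{\mathrm{Mult}}_n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

\begin{document}
\title[Admissible weights in modified trace formulas]{Modified trace formulas for $\Sp^n$-perturbations and the class of admissible weights}
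\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chattopadhyay, Coine, Giri and Pradhan proved a trace formula for the $n$-th Taylor remainder of $f(H_0+V)$ multiplied by a weight $X$, when $V\in\Sp^p$, $p>n$, and $X\in\Sp^{p/(p-n)}$. We settle the endpoint $p=n$ for every $n\ge2$. A bounded operator $X$ is an admissible weight for $H_0$ if and only if its dyadic triangular truncations around the points of the real line are uniformly bounded. The formula then holds for every $f$ with bounded $n$-th derivative for which the weighted remainder is trace class. The weights that work for all $H_0$ are exactly the sums of a scalar and an element of the Macaev ideal. We prove the same criterion for unitaries, and a weighted formula for arbitrary pairs of contractions with difference in $\Sp^n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a self-adjoint operator $H_0$ in a separable Hilbert space $\hilh$, a self-adjoint perturbation $V$, and the Taylor remainder
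\[
\Rl(f,H_0,V)=f(H_0+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{ds^k}\bigg|_{s=0}f(H_0+sV).
\]
When $V$ lies in the Schatten class $\Sp^n$, there is a spectral shift function $\eta\in L^1(\R)$ such that
\begin{equation}\label{usual}
\Tr\{\Rl(f,H_0,V)\}=\int_\R f^{(n)}(s)\eta(s)\,ds
\end{equation}
for sufficiently regular $f$. This is due to Krein \cite{Kr} for $n=1$, to Koplienko \cite{Ko} for $n=2$, and to Potapov, Skripka and Sukochev \cite{PSS} for $n\ge3$. Peller \cite{Pe16} found the optimal function class for $n=1$. For $n=2$, the formula was extended to a Besov class in \cite{Pe05}, and in \cite{CLSS} and \cite[Theorem 4.8]{CCGP} to functions whose second divided difference has a Hilbert space factorization. See \cite{CCGP2} for recent progress in higher order. Boundedness of $f^{(n)}$ alone does not make the remainder trace class \cite{CLPST,PSST}.

One way around this obstacle, introduced in \cite{Sk,BCGP}, is to multiply the remainder by a weight $X$ and to look for a \emph{modified trace formula}
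\begin{equation}\label{mod}
\Tr\{\Rl(f,H_0,V)\cdot X\}=\int_\R f^{(n)}(s)\eta(s)\,ds .
\end{equation}
The most general result known to us is that of Chattopadhyay, Coine, Giri and Pradhan \cite[Theorem 5.1]{CCGP}. For $n<p<\infty$, $q=p/(p-n)$, $V\in\Spsa^p$ and $X\in\Sp^q$, they obtain \eqref{mod} for all $f$ with bounded $f^{(n)}$, and
\begin{equation}\label{old}
\|\eta\|_{L^1}\le C_{n,p}\|V\|_p^n\|X\|_q .
\end{equation}
The excluded endpoint $p=n$, $q=\infty$ is where the classical formula \eqref{usual} lives. There the weight $X=I$ is allowed, but by the counterexamples above not every bounded weight can be.

The answer at the endpoint depends on the position of $X$ relative to $H_0$. Let $Q_k(t)$ be the spectral projection of $H_0$ for $[t-2^k,t+2^k]$, and consider the condition
\begin{equation}\label{crit}
\sup_{t\in\R}\Big\|\sum_{k\in\Z}\big(Q_k(t)-Q_{k-1}(t)\big)XQ_{k-1}(t)\Big\|<\infty .
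\end{equation}
For every $n\ge2$ we prove the following.
\begin{enumerate}
\item Formula \eqref{mod} holds for all $V\in\Spsa^n$, with $\|\eta\|_{L^1}\le K\|V\|_n^n$, if and only if \eqref{crit} holds. It is then valid for every $f$ with bounded $f^{(n)}$ for which the product on its left side is trace class (Theorem \ref{main}).
\item A weight works for every $H_0$ if and only if it belongs to $\C I+\Sp^\omega$, where $\Sp^\omega$ is the Macaev ideal (Theorem \ref{univ}).
\item The same criterion governs unitaries along a multiplicative path (Theorem \ref{unit}). For contractions, a weighted formula holds for all weights in $\Sp^\omega$ or in the commutant of the unperturbed operator (Theorem \ref{contr}).
\end{enumerate}
Condition \eqref{crit} does not involve $n$. It holds for every $X$ commuting with $H_0$, and also, for instance, for the Hilbert transform when $H_0$ is multiplication by $x$ on $L^2(\R)$. The case $X=I$, $n=2$ contains the trace formulas of \cite[Theorems 4.8, 4.12, 4.16 and 4.21]{CCGP}, without the assumption in the last two that one contraction is normal or strict. We do not obtain a criterion for $n=1$, where the role of the Macaev ideal is known from \cite{NP}. For contractions we prove only sufficiency.

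Section \ref{sec2} collects the tools and introduces the space of weights. Section \ref{sec3} contains the main estimate. Section \ref{sec4} constructs the spectral shift function and proves a converse estimate, and Section \ref{sec5} derives the trace formulas.

The $\Sp^p$-bounds of \cite{PSS} that underlie \eqref{old} fail when one of the operators is merely bounded. We instead expand $f^{[n]}$ into products of truncated resolvents and average over dyadic grids, in the manner of \cite{NTV}. The weight then enters through a paraproduct, whose $\Sp^2$-bound is \eqref{crit}. We pass to $\Sp^n$ by interpolation with BMO, an idea of Mei \cite{Mei}. Iterating randomized bounds in a multilinear dyadic form is familiar from \cite{DLMV}, and tree filtrations are used for Schur multipliers in \cite{Ti}. For the converse we freeze the inner variables of $f^{[n]}$, as in \cite{CLPST,PSST}.

\medskip
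\noindent\textbf{Notations and conventions.}
\begin{enumerate}[-]
\item Throughout, $n\ge2$. Constants $C$ may depend on $n$, and on an exponent $p$ when one is present, but on nothing else unless indicated.
\item $\Omega$ is $\R$ for self-adjoint operators and $\cir$ for unitaries. $\Fn$ is the space of $n$ times differentiable functions on $\Omega$ with bounded $n$-th derivative, and $f^{[n]}$ is the $n$-th divided difference.
\item $\Sp^\omega$ consists of the compact $X$ whose singular values satisfy $\|X\|_\omega=\sum_{j\ge1}s_j(X)/j<\infty$. We write $\theta_v=\langle\cdot,v\rangle v$.
\item $\Rm(f,U_0,A)$ is the $n$-th Taylor remainder of $s\mapsto f(e^{isA}U_0)$, expanded at $0$ and evaluated at $1$.
\end{enumerate}

\section{Preliminaries}\label{sec2}

\subsection{Multiple operator integrals}
Let $N_0,\dots,N_n$ be all self-adjoint or all unitary. We use the multiple operator integrals $\Gamma=\Gamma^{N_0,\dots,N_n}$ of \cite{CLS}; see also \cite[Section 2]{CCGP}. For $V_j\in\Sp^2$ one has
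\[
[\Gamma(f_0\otimes\dots\otimes f_n)](V_1,\dots,V_n)=f_0(N_0)V_1f_1(N_1)\cdots V_nf_n(N_n),
\]
and $\Gamma$ is $w^*$-continuous in the symbol. Hence, for $Y\in\Sp^2$, the functional $\phi\mapsto\Tr\{[\Gamma(\phi)](V_1,\dots,V_n)Y\}$ is given by a complex measure on $\Omega^{n+1}$. For $f\in\Fn$, the map $\Gamma(f^{[n]})$ extends by continuity, and \cite[Theorem 2.2]{CCGP}
\begin{equation}\label{moi}
\|[\Gamma(f^{[n]})](V_1,\dots,V_n)\|_2\le C\|f^{(n)}\|_\infty\prod_j\|V_j\|_{2n}.
\end{equation}
If $f\in C_c^\infty(\Omega)$, Fourier inversion writes $f^{[k]}$ as an absolutely convergent integral of products of characters. In that case $\Gamma(f^{[k]})$ satisfies H\"older's inequality for all exponents in $[1,\infty]$, and limits may be taken by dominated convergence.

When $H_0$ is bounded or $f',\dots,f^{(n)}$ are bounded, the perturbation formula \cite[Proposition 2.8]{Co22} gives
\begin{equation}\label{rem}
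\Rl(f,H_0,V)=[\Gamma^{H_0,H_0+V,H_0,\dots,H_0}(f^{[n]})](V,\dots,V).
\end{equation}
For the remaining $f\in\Fn$, we take \eqref{rem} as the definition.

\subsection{Random sums and interpolation}
For a finite family $(Y_\alpha)$ in $\Sp^p$, put
\[
\tn{(Y_\alpha)}_p=\Big(\Ex\Big\|\sum_\alpha\varepsilon_\alpha Y_\alpha\Big\|_p^2\Big)^{1/2},
\]
where the $\varepsilon_\alpha$ are independent and uniform on $\cir$. The next lemma is a case of a known $R$-boundedness result \cite{CPSW}.

\begin{lma}\label{Rbd}
Let $1<p<\infty$, let $E$ be a spectral measure on $\R$, and let $J_\alpha$ be intervals. Then $\tn{(E(J_\alpha)Y_\alpha)}_p\le C\tn{(Y_\alpha)}_p$. The same holds for right multiplication.
\end{lma}

\begin{proof}
Taking differences, we may assume that the $J_\alpha$ are unbounded below. Then $E(J_\alpha)=P_{k(\alpha)}$ for a chain $0=P_0\le\dots\le P_m=I$. The operator $u_\theta=\sum_ke^{ik\theta}(P_k-P_{k-1})$ is unitary. Projecting the function $\theta\mapsto\sum_\alpha\varepsilon_\alpha e^{-ik(\alpha)\theta}u_\theta Y_\alpha$ onto its nonpositive frequencies replaces $Y_\alpha$ by $P_{k(\alpha)}Y_\alpha$. This projection is bounded on $L^2(\cir;\Sp^p)$, because $\Sp^p$ is a UMD space \cite{HNVW}. Take expectations and use the rotation invariance of the $\varepsilon_\alpha$. Adjoints give the second assertion.
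\end{proof}

Let $(\mathcal E_k)$ be the trace preserving conditional expectations of an increasing filtration of a matrix algebra, and let $d_k$ be the martingale differences of $x$. Set
\[
\|x\|_{\mathrm{BMO}}^2=\sup_m\max\Big\{\Big\|\mathcal E_m\sum_{k\ge m}d_k^*d_k\Big\|,\ \Big\|\mathcal E_m\sum_{k\ge m}d_kd_k^*\Big\|\Big\}.
\]

\begin{thm}[Musat \cite{Mu}]\label{musat}
For $2<p<\infty$, one has $[\mathrm{BMO},L^2]_{2/p}=L^p$, with constants depending only on $p$.
\end{thm}

\subsection{The space of weights}
Let $N$ be self-adjoint or unitary, with spectral measure $E$. For $t\in\Omega$ and $k\in\Z$, put
\[
Q_k=Q_k(t)=E(\{x:|x-t|\le2^k\}),\qquad\Delta_k=Q_k-Q_{k-1},
\]
\[
\kappa_t(X)=\sup_{\|h\|\le1}\Big(\sum_k\|\Delta_kXQ_{k-1}h\|^2\Big)^{1/2}.
\]
If $\kappa_t(X)$ is finite, it is the norm of the strongly convergent sum $\sum_k\Delta_kXQ_{k-1}$.

\begin{dfn}
$\W(N)$ is the space of $X\in\bh$ with
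\[
\|X\|_\W=\|X\|+\sup_{t\in\Omega}\kappa_t(X)<\infty.
\]
An operator $P\in\bh$ is \emph{local} if, for some $c$ and all $t,h$,
\[
\sum_k\|[P,Q_k(t)]h\|^2\le c^2\|h\|^2.
\]
\end{dfn}

Operators commuting with $N$ belong to $\W(N)$, and multiplication by them on either side increases $\|\cdot\|_\W$ at most by their norm. Clearly $\kappa_t(X)\le\|X\|_2$. By Macaev's theorem \cite[Chapter III]{GK}, triangular truncation along any chain maps $\Sp^\omega$ boundedly into $\bh$. Thus
\begin{equation}\label{mac}
\|X\|_\W\le C\|X\|_\omega .
\end{equation}

\begin{lma}\label{basic}
The following assertions hold.
\begin{enumerate}[\normalfont(i)]
\item $\|X^*\|_\W\le4\|X\|_\W$.
\item If $P$ is local with constant $c$, then $\|XP\|_\W\le(\|P\|+c)\|X\|_\W$.
\item If $N$ is unitary and $\mathcal L$ is a wandering subspace, the projections onto $\bigoplus_{m\ge0}N^{\pm m}\mathcal L$ are local, with an absolute constant.
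\item Let $(Q'_k)$ be an increasing sequence of spectral projections of $N$ with $Q_{k+k_0-c}\le Q_k'\le Q_{k+k_0+c}$ for all $k$. Define $\kappa'$ from $(Q'_k)$ as above. Then $\kappa'(X)\le C_c(\kappa_t(X)+\|X\|)$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Sum the identity
\[
\Delta_kXQ_{k-1}+Q_{k-1}X\Delta_k+\Delta_kX\Delta_k=Q_kXQ_k-Q_{k-1}XQ_{k-1}
\]
over $k$ to get $\kappa_t(X^*)\le\kappa_t(X)+3\|X\|$.

(ii) Write $\Delta_kXPQ_{k-1}=\Delta_kXQ_{k-1}P+\Delta_kX[P,Q_{k-1}]$.

(iii) Such a projection $P$ is a Riesz projection on a reducing subspace $L^2(\cir;\mathcal L)$, and is zero on its complement. Its scalar kernel is $O(|x-x'|^{-1})$, so a Hilbert--Schmidt estimate gives $\|\Delta_jP\Delta_l\|\le C2^{-|j-l|/2}$. Hence $\|[P,Q_k]h\|\le C\sum_j2^{-|k-j|/2}\|\Delta_jh\|$, which is square summable. The same estimate applies to the Hilbert transform on $\R$.

(iv) Reindex so that $k_0=0$, and put $G_k=\sum_{|j-k|\le c}\Delta_j$. Then $Q'_k-Q'_{k-1}\le G_k$, and $|Q'_{k-1}-Q_{j-1}|\le G_k$ for $|j-k|\le c$. Therefore
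\[
\|(Q'_k-Q'_{k-1})XQ'_{k-1}h\|\le\sum_{|j-k|\le c}\big(\|\Delta_jXQ_{j-1}h\|+\|X\|\|G_kh\|\big).
\]
Square and sum over $k$.
\end{proof}

\section{An estimate for weighted multilinear forms}\label{sec3}

In this section $H$ is self-adjoint, with spectral measure $E$. For $z=(s,y)\in\R\times(0,\infty)$ and a bounded Borel function $g$, write
\[
g_z=g\Big(\frac{H-s}y\Big),\qquad d\mu(z)=\frac{ds\,dy}{y^2},\qquad g^{\pm}=g\chi_{\{\pm u>0\}}.
\]
Let $\Sigma$ be the set of \emph{nonconstant} sequences of signs $\sigma=(\sigma_0,\dots,\sigma_n)$. Our goal is the following estimate.

\begin{thm}\label{est}
Let $r(u)$ be $(1+iu)^{-1}$ or $(1-iu)^{-1}$, and let $\sigma\in\Sigma$. For $X\in\W(H)$ and $V_1,\dots,V_n\in\Sp^n$,
\[
\int\big|\Tr\{r_z^{\sigma_0}V_1r_z^{\sigma_1}\cdots V_nr_z^{\sigma_n}X\}\big|\,d\mu(z)\le C\|X\|_\W\prod_j\|V_j\|_n .
\]
\end{thm}

By compressing to $E([-R,R])\hilh$ and using Fatou's lemma, we may assume for the rest of the section that $H$ is bounded.

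\subsection{Dyadic grids}
Fix an integer $M\ge1$. Choose $\rho\in[1,2)$ with distribution $d\rho/(\rho\log2)$, and then $a$ uniformly in $[0,\rho2^{M+1})$. Let $\cD_k$ be the partition of $\R$ into the intervals $a+\rho2^{k+1}(j,j+1]$, $j\in\Z$, and let $\cD=\bigcup_{|k|\le M}\cD_k$. An interval $J$ has midpoint $c_J$, length $2\ell_J$, and left and right halves $J_-$, $J_+$. At each scale the midpoints are equidistributed, so for $\Phi\ge0$,
\begin{equation}\label{avg}
\Ex_\cD\sum_{J\in\cD}\Phi(c_J,\ell_J)=\frac1{2\log2}\int_{2^{-M}\le y<2^{M+1}}\Phi\,d\mu .
\end{equation}
Below, families are indexed by the finitely many $J\in\cD$ that meet the spectrum of $H$. No constant depends on $M$ or on the grid.

A \emph{bump} of sign $\pm$ and width $\tau\in(0,1]$ is a function $g(u)=\psi^\pm(u/\tau)$, where $\psi$ is $1$-Lipschitz and vanishes outside $(-1,1)$. Put $g_J=g_{(c_J,\ell_J)}$, so that $g_J=g_JE(J_\pm)$. A bump is an integral of indicator functions of intervals against a measure of variation at most $1$. So Lemma \ref{Rbd} gives, for $1<p<\infty$,
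\begin{equation}\label{bump}
\tn{(g_JY_J)}_p+\tn{(Y_Jg_J)}_p\le C\tn{(Y_J)}_p .
\end{equation}

\subsection{Auxiliary lemmas}

\begin{lma}\label{stair}
Let $g$ be a bump of sign $-$ and width $\tau$, and suppose that $t$ is not an endpoint of any $J_\pm$. Then
\[
\sum_{J:\,t\in J_-}\|E(J_+)Xg_Jh\|^2\le C\log(2/\tau)\|X\|_\W^2\|h\|^2 .
\]
\end{lma}

\begin{proof}
List these intervals as $J^1\subset\dots\subset J^m$, with midpoints $c_j$ and half-lengths $\ell_j$. Put $d_j=c_j-t\in(0,\ell_j)$ and $d_{m+1}=d_m+\ell_m$. Since $J^j\subset J^{j+1}_-$, we have $d_{j+1}\ge d_j+\ell_j\ge2d_j$. Define strictly increasing integers $k_j$ by $2^{k_j}<d_j\le2^{k_j+1}$.

The projections $P_j=E(J^j_+)$ are mutually orthogonal, and $P_j\le Q_{k_{j+1}+1}-Q_{k_j}$. With $L=\sum_k\Delta_kXQ_{k-1}$, it follows that $P_jXQ_{k_j}=P_jLQ_{k_j}$ and $P_jL=P_jLQ_{k_{j+1}}$. Therefore $P_jXQ_{k_j}=P_jL-P_jL(Q_{k_{j+1}}-Q_{k_j})$, and
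\begin{equation}\label{st1}
\sum_j\|P_jXQ_{k_j}h\|^2\le4\kappa_t(X)^2\|h\|^2 .
\end{equation}

Let $\gamma_j(x)=g((x-c_j)/\ell_j)$ and $\phi_j(x)=\gamma_j(x)-\gamma_j(t)\chi_{\{|x-t|\le2^{k_j}\}}$. Fix $x$ and put $\delta=|x-t|$. If $\delta\le2^{k_j}$, then $x<c_j$, $\ell_j\ge\delta$ and $|\phi_j(x)|\le\min\{2,\delta/(\tau\ell_j)\}$. Since $\ell_{j+1}\ge2\ell_j$, the squares of these terms sum to at most $C\log(2/\tau)$. If $\delta>2^{k_j}$ and $\phi_j(x)\ne0$, then $x\in J_-^j$, so $d_j/2<\delta\le\ell_j\le d_{j+1}$. This happens for at most two values of $j$. Thus $\sum_j|\phi_j|^2\le C\log(2/\tau)$. Combine this with \eqref{st1} and $g_{J^j}=\gamma_j(t)Q_{k_j}+\phi_j(H)$.
\end{proof}

\begin{lma}\label{square}
Let $2\le p<\infty$ and $V\in\Sp^p$. Let $g,g'$ be bumps of opposite signs $\pm,\mp$ and widths $\tau,\tau'$. Then
\begin{align}
\tn{(E(J_\mp)VE(J_\pm))}_p&\le C\|V\|_p,\label{sq1}\\
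\tn{(E(J_\mp)Xg_JVE(J_\pm))}_p&\le C\log(2/\tau)\|X\|_\W\|V\|_p,\label{sq2}\\
\Ex_\cD\tn{(g'_JVg_J)}_p&\le C(\tau\tau')^{1/(4p)}\|V\|_p.\label{sq3}
\end{align}
\end{lma}

\begin{proof}
The two choices of sign are symmetric, so let $g$ have sign $-$. The families in \eqref{sq1} and \eqref{sq2} have the form $Y_J=B_JVE(J_-)$, with $B_J=E(J_+)$ and $B_J=E(J_+)Xg_J$ respectively. Let $\beta=1$ in the first case and $\beta=C\log(2/\tau)\|X\|_\W$ in the second. For every $J'\in\cD\cup\cD_{-M-1}$,
\begin{equation}\label{col}
\Big\|\sum_{J:\,J'\subset J_-}B_J^*B_J\Big\|\le\beta^2 .
\end{equation}
In the first case this holds because the corresponding $J_+$ are disjoint. In the second it is Lemma \ref{stair}.

Fix unimodular $\varepsilon_J$ and put $\pi(V)=\sum_J\varepsilon_JY_J$. The $Y_J$ are orthogonal in $\Sp^2$, so \eqref{col} gives
\[
\|\pi(V)\|_2^2=\sum_{J'\in\cD_{-M-1}}\ \sum_{J:\,J'\subset J_-}\|B_JVE(J')\|_2^2\le\beta^2\|V\|_2^2 .
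\]

Next let $\mathcal E_k(Y)=\sum_{J'\in\cD_k}E(J')YE(J')$ for $-M-1\le k\le M$, and let $\mathcal E_{M+1}$ be the identity. These are the conditional expectations of an increasing filtration. The differences of $\pi(V)$ are $d_k=\sum_{J\in\cD_k}\varepsilon_JY_J$, $|k|\le M$. For $J'\in\cD_m$, the $J'$-block of $\mathcal E_m\sum_{k\ge m}d_k^*d_k$ is
\[
Y_{J'}^*Y_{J'}+\sum_{J:\,J'\subset J_-}E(J')V^*B_J^*B_JVE(J'),
\]
where the first term is absent if $m=-M-1$. Its norm is at most $2\beta^2\|V\|^2$. The corresponding block for $d_kd_k^*$ is
\[
Y_{J'}Y_{J'}^*+\sum_{J:\,J'\subset J_+}E(J')Y_JY_J^*E(J').
\]
In this sum the intervals $J_-$ are disjoint. In the first case the sum is at most $E(J')VV^*E(J')$. In the second it is at most
\[
\|V\|^2E(J')X\Big(\sum_{J:\,J'\subset J_+}g_Jg_J^*\Big)X^*E(J')\le\|V\|^2\|X\|^2.
\]
Hence $\|\pi(V)\|_{\mathrm{BMO}}\le C\beta\|V\|$.

Both bounds persist for the map $V\mapsto F\pi(V)F$ on $F\bh F$, if $F$ is a finite rank projection commuting with all $E(J')$. Interpolate by Theorem \ref{musat}; the normalization of the trace cancels. Letting $F\uparrow I$ gives $\|\pi(V)\|_p\le C\beta\|V\|_p$. This proves \eqref{sq1} and \eqref{sq2}.

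For $x'<x$, the $\mu$-measure of $\{0<x-s<\tau'y,\ 0<s-x'<\tau y\}$ is
\[
\int_{x'}^x\min\Big\{\frac{\tau'}{x-s},\frac\tau{s-x'}\Big\}ds\le\int_{x'}^x\frac{\sqrt{\tau\tau'}\,ds}{\sqrt{(x-s)(s-x')}}=\pi\sqrt{\tau\tau'} .
\]
By \eqref{avg}, $\Ex_\cD\sum_J\|g_J'Vg_J\|_2^2\le C\sqrt{\tau\tau'}\|V\|_2^2$. Consider the linear map $V\mapsto\sum_J\varepsilon_Jg'_JVg_J$, whose values are functions of the grid and of $\varepsilon$. Its norm from $\Sp^2$ to $L^2(\Sp^2)$ is at most $C(\tau\tau')^{1/4}$. Its norm from $\Sp^{2p}$ to $L^2(\Sp^{2p})$ is at most $C$, by \eqref{bump} and \eqref{sq1}. Complex interpolation gives the bound $C(\tau\tau')^{1/(4p-4)}$ on $\Sp^p$, which implies \eqref{sq3}.
\end{proof}

\subsection{Proof of Theorem \ref{est}}
Normalize $\|X\|_\W=\|V_j\|_n=1$. Let $g^0,\dots,g^n$ be bumps with signs $\sigma_0,\dots,\sigma_n$. Denote by $\tau_{\min}$ their smallest width and by $\tau_*$ their second largest width, counted with multiplicity. We first show that
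\begin{equation}\label{bumps}
\int\big|\Tr\{g_z^0V_1g_z^1\cdots V_ng_z^nX\}\big|\,d\mu\le C\tau_*^{1/(4n)}\log(2/\tau_{\min}).
\end{equation}
By \eqref{avg}, it suffices to bound $\Ex_\cD\sum_J|\Tr\{g_J^0V_1\cdots V_ng_J^nX\}|$.

Regard the product as a cycle. Next to each $g_J^k$ we may insert $E(J_{\sigma_k})$ on either side. We single out two disjoint arcs of the cycle. The first is $S_J=g_J^{j-1}V_jg_J^j$, where $j$ is such that $\sigma_{j-1}\ne\sigma_j$. The second is
\[
S'_J=\begin{cases}
E(J_{\sigma_{l-1}})V_lE(J_{\sigma_l}),&\text{if $\sigma_{l-1}\ne\sigma_l$ for some $l\ne j$},\\
E(J_{\sigma_n})Xg_J^0V_1E(J_{\sigma_1}),&\text{if there is no such $l$ and $j>1$},\\
E(J_{\sigma_{n-1}})V_ng_J^nXE(J_{\sigma_0}),&\text{if there is no such $l$ and $j=1$}.
\end{cases}
\]
In the second case $\sigma_n\ne\sigma_0=\sigma_1$. In the third, $\sigma_{n-1}=\sigma_n\ne\sigma_0$, because $n\ge2$. We apply Lemma \ref{square}, taking adjoints and using Lemma \ref{basic}(i) in the third case. It gives
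\[
\Ex_\cD\tn{(S_J)}_n\le C\tau_*^{1/(4n)},\qquad\tn{(S'_J)}_n\le C\log(2/\tau_{\min})\quad\text{for every grid}.
\]

Extend each arc to the right until it meets the other. The trace becomes $\Tr\{G_JG'_J\}$, where $G_J$ contains $b$ of the operators $V_k$ and $G'_J$ contains $n-b$ of them, with $1\le b\le n-1$. Each extension step is a right multiplication by a bump, by some $V_k$, or by $X$. All the exponents met on the way lie in $\{n/m:1\le m\le n-1\}\subset(1,\infty)$. So \eqref{bump} and H\"older's inequality give
\[
\tn{(G_J)}_{n/b}\le C\tn{(S_J)}_n,\qquad\tn{(G'_J)}_{n/(n-b)}\le C\tn{(S'_J)}_n.
\]
For suitable unimodular $\omega_J$,
\begin{align*}
\sum_J|\Tr\{G_JG_J'\}|&=\Ex\Tr\Big\{\Big(\sum_J\varepsilon_J\omega_JG_J\Big)\Big(\sum_J\bar\varepsilon_JG'_J\Big)\Big\}\\
&\le\tn{(G_J)}_{n/b}\,\tn{(G'_J)}_{n/(n-b)} .
\end{align*}
Averaging over the grid and letting $M\to\infty$ proves \eqref{bumps}.

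Now take a Lipschitz function $\vartheta$ equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. Then $r(u)=\sum_{m\ge0}2^{-m}\psi_m(2^{-m}u)$, where
\[
\psi_0=\vartheta r,\qquad\psi_m(u)=2^mr(2^mu)\big(\vartheta(u)-\vartheta(2u)\big)\quad(m\ge1).
\]
The $\psi_m$ are uniformly Lipschitz and vanish outside $(-1,1)$. Expand each of the $n+1$ factors $r$ in this way. For a term $(m_0,\dots,m_n)$, let $m$ and $m'$ be its largest and second largest entries. Substituting $2^my$ for $y$ produces a factor $2^m$ and bounded multiples of bumps of widths $2^{m_j-m}$. By \eqref{bumps}, this term contributes at most
\[
C2^{-m-m'}\,2^m\,2^{-(m-m')/(4n)}(1+m)\le C(1+m)2^{-m/(4n)} .
\]
There are at most $(1+m)^{n+1}$ terms with a given $m$, so the series converges.\qed

\section{Spectral shift functions for multiple operator integrals}\label{sec4}

\subsection{Existence}
All the trace formulas of Section \ref{sec5} rest on the next result.

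\begin{thm}\label{exist}
Let $N_0,N_1$ be both self-adjoint or both unitary. Let $D\in\Sp^n$ satisfy
\begin{equation}\label{atoms}
E_{N_0}(\{a\})DE_{N_1}(\{a\})=0\qquad\text{for all }a\in\Omega,
\end{equation}
and put $\Gamma_f=[\Gamma^{N_0,N_1,N_0,\dots,N_0}(f^{[n]})](D,\dots,D)$. There is a linear map $X\mapsto\eta_X$ from $\W(N_0)$ to $L^1(\Omega)$, of norm at most $C\|D\|_n^n$, with the following property. If $f\in\Fn$, $P$ is local for $N_0$ and $P\Gamma_fX\in\Sp^1$, then
\[
\Tr\{P\Gamma_fX\}=\int_\Omega f^{(n)}(s)\eta_{XP}(s)\,ds .
\]
\end{thm}

Note that \eqref{atoms} holds for $D=N_1-N_0$. We begin with a version for a single operator and finite rank weights.

\begin{ppsn}\label{finite}
Let $N$ be self-adjoint or unitary, and put $E_a=E(\{a\})$. Let $V_1,\dots,V_n\in\Sp^n$, with $E_aV_1E_a=0$ for all $a$. There is a linear map $Y\mapsto\eta_Y$ from $\W(N)$ to $L^1(\Omega)$, of norm at most $C\prod_j\|V_j\|_n$, such that:
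\begin{enumerate}[\normalfont(i)]
\item for $f\in\Fn$ and $Y$ of finite rank,
\[
\Tr\{[\Gamma^{N,\dots,N}(f^{[n]})](V_1,\dots,V_n)Y\}=\int_\Omega f^{(n)}\eta_Y;
\]
\item if $Y_m\to Y$ in the weak operator topology and $\sup_m\|Y_m\|_\W<\infty$, then $\eta_{Y_m}\to\eta_Y$ in $L^1(\Omega)$.
\end{enumerate}
\end{ppsn}

\begin{proof}
First let $N=H$ be self-adjoint. For arbitrary $V_j\in\Sp^n$, define
\begin{equation}\label{eta}
\eta_Y(s)=\frac1{2\pi(n-1)!}\sum_r\sum_{\sigma\in\Sigma}\int_0^\infty\Tr\{r_z^{\sigma_0}V_1\cdots V_nr_z^{\sigma_n}Y\}\frac{dy}{y^2},
\end{equation}
where $r$ runs over the two functions $(1\pm iu)^{-1}$. The norm bound is Theorem \ref{est}.

Suppose that $x_0,\dots,x_n$ are not all equal. By Peano's formula, $f^{[n]}(x)=\int f^{(n)}B$, where $(n-1)!B(s)$ is the divided difference of $(\cdot-s)_+^{n-1}$ at these nodes. The function $B$ vanishes outside their convex hull. If $s$ is not a node, $(n-1)!B(s)$ is the sum of the residues of $w^{n-1}/\prod_j(w-x_j+s)$ in the right half-plane. Integration along the imaginary axis gives
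\[
(n-1)!B(s)=\frac1{2\pi}\int_\R\prod_{j=0}^n\Big(1+i\frac{x_j-s}y\Big)^{-1}\frac{dy}{y^2}.
\]
Consequently,
\[
f^{[n]}(x)=\frac1{2\pi(n-1)!}\sum_r\sum_{\sigma\in\Sigma}\int f^{(n)}(s)\prod_{j=0}^nr^{\sigma_j}\Big(\frac{x_j-s}y\Big)d\mu .
\]
On the diagonal $x_0=\dots=x_n$, the right side is zero. The integrals converge absolutely, with a bound independent of $x$. Indeed, keeping only the two extreme nodes and rescaling leads to
\[
\int_0^1\int_0^\infty(y^2+s^2)^{-1/2}(y^2+(1-s)^2)^{-1/2}\,dy\,ds<\infty.
\]
For $V_j\in\Sp^2$, Fubini's theorem now shows that the trace in (i) equals
\[
\int f^{(n)}\eta_Y+\frac1{n!}\sum_af^{(n)}(a)\Tr\{E_aV_1E_a\cdots V_nE_aY\}.
\]
By \eqref{moi}, Theorem \ref{est} and H\"older's inequality, this identity extends to $V_j\in\Sp^n$. Under our hypothesis the last sum vanishes, which proves (i).

We prove (ii) for arbitrary $V_j$. Consider the operators $\langle\cdot,v\rangle u$ where $u,v$ either have disjoint compact spectral supports or are eigenvectors for the same eigenvalue. They span a dense subspace of $\Sp^2$, hence of $\Sp^n$. By the uniform bound, we may assume that each $V_j$ is of this form. The integrands in \eqref{eta} converge pointwise, so it suffices to dominate them.

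Choose $j$ with $\sigma_{j-1}\ne\sigma_j$, and write $V_j=\langle\cdot,v\rangle u$. In the eigenvector case the integrand is zero. In the other case it vanishes unless $s$ lies in a fixed bounded interval. Since $s$ is far from one of the two supports, the integrand is bounded by a fixed multiple of $\min\{1,y\|r_zu\|+y\|r_zv\|\}$. As $\int\|r_zu\|^2ds=\pi y\|u\|^2$, the integral of this bound over the interval is $O(\min\{1,y^{3/2}\})$. This is integrable against $y^{-2}dy$, and (ii) follows.

Now let $N$ be unitary. Cut $\cir$ into $n+2$ equal arcs, and decompose each of the $n+1$ variables accordingly. Each resulting term avoids one arc. Let $\zeta$ be the midpoint of that arc and $\gamma$ its complement. Put
\[
w(x)=\zeta\frac{x-i}{x+i},\qquad\widetilde f(x)=(x+i)^{n-1}f(w(x)).
\]
Since $w(x)-w(x')=2i\zeta(x-x')/((x+i)(x'+i))$, Lagrange's formula for divided differences and its confluent case give
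\begin{gather*}
f^{[n]}(w(x_0),\dots,w(x_n))=(2i\zeta)^{-n}\widetilde f^{[n]}(x_0,\dots,x_n)\prod_{j=0}^n(x_j+i),\\
\widetilde f^{(n)}(x)=(2i\zeta)^n(x+i)^{-n-1}f^{(n)}(w(x)).
\end{gather*}
The operator $H=w^{-1}(N)$ on $E(\gamma)\hilh$ is self-adjoint, and $\|H\|\le C$. So the factors $x_j+i$ and the spectral projections of the arcs can be absorbed into the $V_j$.

For $t\in\R$, the ratio $|w(x)-w(t)|/|x-t|$ is comparable to $|t+i|^{-1}$ on the spectrum of $H$. Lemma \ref{basic}(iv) thus gives $\|E(\gamma)YE(\gamma)\|_{\W(H)}\le C\|Y\|_{\W(N)}$. Apply the self-adjoint case to each term and change variables.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
On $\hilh\otimes\C^2$, take $N=N_0\oplus N_1$, $V_1=D\otimes e_{12}$, $V_2=D\otimes e_{21}$, and $V_j=D\otimes e_{11}$ for $j>2$. The associated operator integral is $\Gamma_f\oplus0$, and $\|Y\oplus0\|_{\W(N)}=\|Y\|_{\W(N_0)}$. Hence the conclusions of Proposition \ref{finite} hold for $\Gamma_f$ and $Y\in\W(N_0)$. From now on $E$ and $Q_k$ refer to $N_0$.

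Decompose $\hilh$ into orthogonal cyclic reducing subspaces for $N_0$, with projections $F_1,F_2,\dots$ The operators $X(F_1+\dots+F_m)P$ are bounded in $\W(N_0)$ and tend strongly to $XP$. By Proposition \ref{finite}(ii), it suffices to prove the formula for $XF$, where $F$ is one of the $F_j$. Let $v$ be a cyclic vector for $F\hilh$.

We compute the trace by conditional expectations, as in \cite{Br}. Let $\mathcal J_m$ be nested partitions of $\Omega$ into intervals of length $2^{-m}$, or into arcs of length $2\pi2^{-m}$. Let $A_m$ be the projection onto the span of the vectors $E(J)v$, for those $J\in\mathcal J_m$ that meet $\{|x|\le m\}$. Then $A_m$ has finite rank, commutes with each $E(J)$, and increases to $F$. We claim that $\|XA_m\|_\W\le C\|X\|_\W$.

Fix $t$. The rank of $A_mQ_{-m}$ is bounded by an absolute constant, so
\[
\sum_{k\le-m}\|\Delta_kXA_mQ_{k-1}h\|^2\le\|XA_mQ_{-m}\|_2^2\|h\|^2\le C\|X\|^2\|h\|^2 .
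\]
The commutator $[A_m,Q_{k-1}]$ leaves each $E(J)\hilh$ invariant. It vanishes there unless $J$ meets both $\{|x-t|\le2^{k-1}\}$ and its complement. For each $J$, this occurs for boundedly many $k>-m$. Thus $\sum_{k>-m}\|[A_m,Q_{k-1}]h\|^2\le C\|h\|^2$, and the claim follows as in Lemma \ref{basic}(ii).

The operators $XA_mP$ are therefore bounded in $\W(N_0)$, and they tend strongly to $XFP$. By Proposition \ref{finite},
\[
\Tr\{P\Gamma_fXF\}=\lim_m\Tr\{\Gamma_fXA_mP\}=\lim_m\int f^{(n)}\eta_{XA_mP}=\int f^{(n)}\eta_{XFP}.\qedhere
\]
\end{proof}

\subsection{A converse estimate}
If $N$ is self-adjoint, put $\Theta=I$ and $\|f\|_{(n)}=\|f^{(n)}\|_\infty$. If $N$ is unitary, put $\Theta=N$ and $\|f\|_{(n)}=\max_{k\le n}\|f^{(k)}\|_\infty$.

\begin{ppsn}\label{conv}
Let $X\in\bh$. Suppose that for all $v\in\hilh$ and $f\in C_c^\infty(\Omega)$,
\begin{equation}\label{test}
\big|\Tr\{[\Gamma^{N,\dots,N}(f^{[n]})](\theta_v\Theta,\dots,\theta_v\Theta)X\}\big|\le K\|f\|_{(n)}\|v\|^{2n}.
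\end{equation}
Then $\|X\|_\W\le C(K+\|X\|)$.
\end{ppsn}

\begin{proof}
Let $\nu_v=\langle\Theta E(\cdot)v,v\rangle$ and
\[
\Psi_v(x,x')=\int f^{[n]}(x,x_1,\dots,x_{n-1},x')\,d\nu_v(x_1)\cdots d\nu_v(x_{n-1}).
\]
Checking on elementary tensors, we see that the trace in \eqref{test} is $\Tr\{[\Gamma^{N,N}(\Psi_v)](\theta_v)\Theta X\}$. Since $\|\Theta X\|_\W=\|X\|_\W$, we rename $\Theta X$ as $X$. Put $K'=K+\|X\|$.

Fix $t\in\Omega$, and let $t_0$ be a point of the spectrum of $N$ nearest to $t$. Let $h$ be a unit vector whose spectral support avoids $t_0$. For small $\delta$, choose a unit vector $e$ with spectral support in $\{|x-t_0|\le\delta\}$. For $v=e+\lambda h$ with $\lambda\in[-1,1]$, we have $\nu_v=\nu_e+\lambda^2\nu_h$. The trace is a polynomial in $\lambda$ of degree at most $2n$. By \eqref{test}, its $\lambda^2$-coefficient is at most $CK\|f\|_{(n)}$ in modulus. This coefficient is
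\[
\Tr\{[\Gamma^{N,N}(\Psi_e)](\theta_h)X\}+\Tr\{[\Gamma^{N,N}(\Psi')](\theta_e)X\},
\]
where $\Psi'$ is $n-1$ times the integral defining $\Psi_e$, with one $\nu_e$ replaced by $\nu_h$.

Let $\delta\to0$. The second term is $\Psi'(t_0,t_0)\langle Xe,e\rangle+o(1)$, and $|\Psi'|\le C\|f\|_{(n)}$. In the first term the symbol tends to $f^{[n]}(x,t_0,\dots,t_0,x')$, up to a unimodular constant. For $f=(x-t_0)^{n-1}g$ with $g\in C_c^\infty(\Omega)$, this limit is $g^{[1]}(x,x')$. Put $Z(g)=[\Gamma^{N,N}(g^{[1]})](X)$. The first term then tends to $\langle Z(g)h,h\rangle$, up to the same constant. By density and polarization, with $F=I-E(\{t_0\})$,
\begin{equation}\label{Z}
\|FZ(g)F\|\le CK'\|(x-t_0)^{n-1}g\|_{(n)} .
\end{equation}

Choose $\beta\in C^\infty(\C)$ supported in $\{\frac14\le|u|\le2\}$, with $\beta(u)=u$ for $\frac12\le|u|\le1$. Put $g_k(x)=2^k\beta(2^{-k}(x-t))$. Let $\mathcal I$ be a finite set of indices $k$ with $\Delta_k\ne0$. For these indices $2^k\ge|t-t_0|$, and $k\le1$ if $\Omega=\cir$. Hence $\|(x-t_0)^{n-1}\sum_{k\in\mathcal I}\pm g_k\|_{(n)}\le C$ for all signs. Apply \eqref{Z}, multiply on the left by $\sum_{k\in\mathcal I}\pm\Delta_k$ with the same signs, and average. This yields
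\[
\Big\|F\sum_{k\in\mathcal I}\Delta_kZ(g_k)F\Big\|\le CK'.
\]

Let $D_k=\Delta_k(Z(g_k)-XQ_{k-1})$. Then $D_kE(\{t\})=0$, and we claim that $\|D_k\Delta_j\|\le C2^{-|k-j|}\|X\|$. If $|j-k|\ge2$, the block $D_k\Delta_j$ is obtained from $\Delta_kX\Delta_j$ by the multiplier
\[
\sum_{m\ge1}\Big(\frac{x'-t}{x-t}\Big)^m\quad(j\le k-2),\qquad-\sum_{m\ge1}\Big(\frac{x-t}{x'-t}\Big)^m\quad(j\ge k+2),
\]
and the claim is clear. If $|j-k|\le1$, we use $\|Z(g_k)\|\le C\|X\|$. This holds because the Fourier transform of $g_k'$ has $L^1$-norm (or $\ell^1$-norm) at most $C(\|g_k'\|_2\|g_k''\|_2)^{1/2}\le C$, derivatives being taken in arc length.

Schur's test gives $\|\sum_{k\in\mathcal I}D_k\|\le C\|X\|$. So $L=\sum_{k\in\mathcal I}\Delta_kXQ_{k-1}$ satisfies $\|FLF\|\le CK'$. Finally, $LE(\{t_0\})$ and $E(\{t_0\})L$ are both obtained from $X$ by multiplying by projections. Thus $\|L\|\le CK'$, uniformly in $\mathcal I$ and $t$.
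\end{proof}

\section{Modified trace formulas}\label{sec5}

\subsection{Self-adjoint case}

\begin{dfn}
Let $1\le p<\infty$. An operator $X\in\bh$ is \emph{$(n,p)$-admissible} for $H_0$ if there is a constant $K$ with the following property. For every $V\in\Spsa^p$ there is $\eta\in L^1(\R)$, with $\|\eta\|_{L^1}\le K\|V\|_p^n$, such that for all $f\in C_c^\infty(\R)$ the operator $\Rl(f,H_0,V)X$ is trace class and \eqref{mod} holds.
\end{dfn}

The function $\eta$ is unique, since two choices differ by an integrable polynomial.

\begin{thm}\label{main}
Let $n\ge2$, let $H_0$ be self-adjoint, and let $X\in\bh$.
\begin{enumerate}[\normalfont(A)]
\item For $1\le p\le n$, $X$ is $(n,p)$-admissible if and only if $X\in\W(H_0)$. The least constant $K$ satisfies $C^{-1}\|X\|_\W\le K\le C\|X\|_\W$.
\item If $X\in\W(H_0)$ and $V\in\Spsa^n$, then \eqref{mod} holds for every $f\in\Fn$ such that $\Rl(f,H_0,V)X\in\Sp^1$. If $X\in\Sp^\omega$, this is the case for all $f\in\Fn$.
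\item For $n<p<\infty$, $X$ is $(n,p)$-admissible if and only if $X\in\Sp^{p/(p-n)}$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{rem}, Theorem \ref{exist} with $P=I$ gives the sufficiency in (A) and the first part of (B). Let $X\in\Sp^\omega$, and let $B$ be a finite rank contraction. Theorem \ref{exist} and \eqref{mac} give
\[
|\Tr\{\Rl(f,H_0,V)XB\}|\le C\|f^{(n)}\|_\infty\|V\|_n^n\|X\|_\omega.
\]
Taking the supremum over $B$ shows that $\Rl(f,H_0,V)X\in\Sp^1$. The sufficiency in (C) is \cite[Theorem 5.1]{CCGP}, applied to the real and imaginary parts of $X$.

Conversely, let $X$ be $(n,p)$-admissible. Take $V\ge0$ of finite rank, with range in $E_{H_0}([-R,R])\hilh$. By scaling, there is $f\in C_c^\infty(\R)$ with $\|f^{(n)}\|_\infty\le C$ and $f(x)=x^n$ for $|x|\le R+\|V\|+1$. Then $\Rl(f,H_0,V)=V^n$, so $|\Tr\{V^nX\}|\le CK\|V\|_p^n$. This gives $\|X\|\le CK$. For $p>n$, it also gives $X\in\Sp^{p/(p-n)}$ by duality.

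Finally, take $V=\lambda\theta_v$ in \eqref{mod}, divide by $\lambda^n$, and let $\lambda\downarrow0$. By \eqref{rem} we obtain \eqref{test}. Proposition \ref{conv} gives $\|X\|_\W\le CK$.
\end{proof}

In the next theorem no bound on $\eta$ is assumed.

\begin{thm}\label{univ}
Let $n\ge2$ and $X\in\bh$. The following are equivalent.
\begin{enumerate}[\normalfont(i)]
\item For every self-adjoint $H_0$ and every $V\in\Spsa^n$, there is $\eta\in L^1(\R)$ such that \eqref{mod} holds for all $f\in C_c^\infty(\R)$.
\item $X\in\C I+\Sp^\omega$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{mac} and Theorem \ref{main}, (ii) implies (i). Suppose that (ii) fails. Then the real or the imaginary part of $X$, say $Y$, is not in $\R I+\Sp^\omega$. After subtracting a scalar and possibly changing sign, we may assume that $0$ is in the essential spectrum of $Y$ and that $Y_+\notin\Sp^\omega$. The compression $Y'$ of $Y$ to any subspace $\mathcal G$ of finite codimension has the same two properties.

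We use the classical Fourier example for triangular truncation (cf.\ \cite{GK}). Given $\Lambda>0$, the min-max principle provides orthonormal $e_1,\dots,e_m\in\mathcal G$ with
\[
\langle Ye_j,e_l\rangle=a_j\delta_{jl},\qquad a_j\ge0,\qquad\sum_ja_j/j\ge\Lambda.
\]
Put $M=4m$, and add orthonormal $e_{m+1},\dots,e_M\in\mathcal G$ with $\|Y'e_j\|\le1/M$. On the span of $e_1,\dots,e_M$, the compression of $Y$ differs from $\operatorname{diag}(a_1,\dots,a_m,0,\dots,0)$ by at most $1$ in $\Sp^2$.

Let $\omega=e^{2\pi i/M}$ and $u_k=M^{-1/2}\sum_j\omega^{-jk}e_j$. In this basis the diagonal operator has entries $M^{-1}\sum_ja_j\omega^{j(k-l)}$. The quadratic form of its strictly lower triangular part, at the vector $M^{-1/2}\sum_ku_k$, equals $M^{-1}\sum_ja_j\omega^j/(1-\omega^j)$. The imaginary part of this number is
\[
\frac1{2M}\sum_{j\le m}a_j\cot\frac{\pi j}M\ge\frac\Lambda8 .
\]
Define $H'u_k=2^ku_k$. Taking $t=0$, we see that the compression of $Y$ has $\W(H')$-norm at least $\Lambda/8-1$. By Lemma \ref{basic}(i), the compression of $X$ also has arbitrarily large $\W(H')$-norm.

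Repeat this construction and apply Theorem \ref{main}(A) with $p=1$. We obtain orthogonal finite dimensional subspaces $\hilh_j$ and self-adjoint operators $H_j$ and $V_j\ne0$ on them, such that the functions $\eta_j$ associated with the compressions of $X$ satisfy $\|\eta_j\|_{L^1}\ge2^{jn}\|V_j\|_1^n$. Multiplying $H_j$ and $V_j$ by the same positive number, we arrange that $\|V_j\|_1=2^{-j}$ and $\|\eta_j\|_{L^1}\ge1$. By \eqref{eta}, each $\eta_j$ has compact support. Adding scalars to the $H_j$, we move these supports and the spectra of $H_j$ and $H_j+V_j$ into disjoint subintervals of $(0,\infty)$ tending to infinity.

Let $H_0=\bigoplus_jH_j\oplus0$ and $V=\bigoplus_jV_j\oplus0\in\Sp^1$. For $f\in C_c^\infty(\R)$, the left side of \eqref{mod} is $\int f^{(n)}\sum_j\eta_j$. A function $\eta$ as in (i) would differ from $\sum_j\eta_j$ by a polynomial. That polynomial is integrable on $(-\infty,0)$, hence zero. But $\sum_j\eta_j\notin L^1(\R)$, so (i) fails.
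\end{proof}

\subsection{Unitary case}
Write $f_*(t)=f(e^{it})$.

\begin{thm}\label{unit}
Let $n\ge2$, let $U_0$ be unitary, and let $X\in\bh$. Then $X\in\W(U_0)$ if and only if there is $K$ such that, for every $A\in\Spsa^n$, some $\xi\in L^1([0,2\pi])$ satisfies $\|\xi\|_{L^1}\le K\|A\|_n^n$ and
\begin{equation}\label{modu}
\Tr\{\Rm(f,U_0,A)\cdot X\}=\int_0^{2\pi}f_*^{(n)}(t)\xi(t)\,dt
\end{equation}
for all $f\in C^\infty(\cir)$. In that case one can take $K=C\|X\|_\W$, and \eqref{modu} holds for every $f\in\Fn$ with $\Rm(f,U_0,A)X\in\Sp^1$.
\end{thm}

\begin{proof}
Put $U_1=e^{iA}U_0$, $D=U_1-U_0$ and $a_l=(iA)^lU_0/l!$. Let $\Gamma_f$ be as in Theorem \ref{exist}, and let $\Gamma_k=\Gamma^{U_0,\dots,U_0}(f^{[k]})$. For $f\in\Fn$ and $1\le m<n$, \cite[Proposition 3.5 and Theorem 5.1]{Co24} give
\begin{gather*}
f(U_1)-f(U_0)=\sum_{k=1}^{n-1}\Gamma_k(D,\dots,D)+\Gamma_f,\\
\frac1{m!}\frac{d^m}{ds^m}\bigg|_{s=0}f(e^{isA}U_0)=\sum_{k=1}^m\ \sum_{\substack{l_1,\dots,l_k\ge1\\l_1+\dots+l_k=m}}\Gamma_k(a_{l_1},\dots,a_{l_k}).
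\end{gather*}
Since $D=\sum_{l\ge1}a_l$, the difference $G_f=\Rm(f,U_0,A)-\Gamma_f$ is the sum of the terms $\Gamma_k(a_{l_1},\dots,a_{l_k})$ with $k<n$ and $\sum_jl_j\ge n$.

Group these terms by the first $j$ with $l_1+\dots+l_j+k-j\ge n$ and by the values of $l_1,\dots,l_{j-1}$. This writes $G_f$ as a finite sum of terms $\Gamma_k(W_1,\dots,W_k)$. Here each $W_j$ is $a_{m_j}$ or $\sum_{l\ge m_j}a_l$, and $\sum_jm_j=n$. In either case $\|W_j\|_{n/m_j}\le\|A\|_n^{m_j}$.

The $k$-th divided difference of $z^m$ is a signed sum of at most $C|m|^k$ monomials. Hence $G_f=\sum_{m\ne0}\widehat f(m)G_{z^m}$, with $\|G_{z^m}\|_1\le C|m|^{n-1}\|A\|_n^n$. By the Cauchy--Schwarz inequality, $G_f\in\Sp^1$ and
\[
\Tr\{G_fX\}=\int_0^{2\pi}f_*^{(n)}\xi_0,\qquad\|\xi_0\|_{L^2}\le C\|A\|_n^n\|X\|,
\]
with $\xi_0$ independent of $f$.

If $X\in\W(U_0)$, apply Theorem \ref{exist} to $\Gamma_f$. The function $f^{(n)}(e^{it})$ is a linear combination of the functions $e^{-int}f_*^{(k)}(t)$, $1\le k\le n$. For $k<n$, $f_*^{(k)}$ is the convolution of $f_*^{(n)}$ with a bounded kernel. All contributions therefore combine into a single $\xi$, with the stated bound.

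Conversely, \eqref{modu} gives $|\Tr\{\Gamma_fX\}|\le C(K+\|X\|)\|f\|_{(n)}\|A\|_n^n$ for smooth $f$. Take $A=\lambda\theta_v$, divide by $\lambda^n$, let $\lambda\downarrow0$, and apply Proposition \ref{conv}.
\end{proof}

\subsection{Contraction case}
For a contraction $T_j$, let $U_j$ be its Sch\"affer unitary dilation on $\mathcal K=\mathcal K_-\oplus\hilh\oplus\mathcal K_+$; see \cite[Section 3]{CCGP}. The restrictions $U_j|_{\mathcal K_+}$ and $U_j^*|_{\mathcal K_-}$ are unilateral shifts. Let $P$ be the projection onto $\hilh$, and let $\widetilde X$ be the extension of $X\in\bh$ by zero. We write $\mathcal A(\mathbb D)$ for the disk algebra.

\begin{thm}\label{contr}
Let $n\ge2$, and let $T_0,T_1$ be contractions with $V=T_1-T_0\in\Sp^n$. Suppose that $\widetilde X\in\W(U_0)$. Then there is $\zeta\in L^1(\cir)$, with $\|\zeta\|_{L^1}\le C\|V\|_n^n\|\widetilde X\|_\W$, such that
\[
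\Tr\{\Rl(f,T_0,V)\cdot X\}=\int_\cir f^{(n)}(z)\zeta(z)\,dz
\]
whenever $f,f',\dots,f^{(n)}\in\mathcal A(\mathbb D)$ and $\Rl(f,T_0,V)X\in\Sp^1$. The hypothesis on $X$ holds if $X\in\Sp^\omega$, and also if $X$ commutes with $T_0$ or with $T_0^*$.
\end{thm}

\begin{proof}
By \cite[Proposition 3.4 and Theorem 3.6]{CCGP} and the definition of operator integrals for contractions given there, $\Rl(f,T_0,V)=P\Gamma_f|_\hilh$. Here $\Gamma_f$ is associated with $U_0$, $U_1$ and $D=\widetilde V$.

The reducing subspaces generated by $\mathcal K_\pm$ carry no point spectrum of $U_j$. So an eigenvector $h_j$ of $U_j$ with eigenvalue $a$ lies in $\hilh$, and satisfies $T_jh_j=ah_j$ and $T_j^*h_j=\bar ah_j$. Thus $\langle Vh_1,h_0\rangle=0$, which is \eqref{atoms}. By Lemma \ref{basic}(iii), $P$ is local for $U_0$, with an absolute constant. Since $\widetilde XP=\widetilde X$, Theorem \ref{exist} gives the formula.

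For $X\in\Sp^\omega$, use \eqref{mac}. If $X$ commutes with $T_0$, the commutant lifting theorem \cite{SzF} gives $\widetilde X=PYP$, where $Y$ commutes with the minimal unitary dilation of $T_0$. That dilation is a direct summand of $U_0$, so the extension of $Y$ by zero commutes with $U_0$. Hence $PYP\in\W(U_0)$ by Lemma \ref{basic}(i) and (ii). Taking adjoints covers the commutant of $T_0^*$.
\end{proof}

\end{document}
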